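\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\nur}{\nu_\rho}
\newcommand{\mur}{\mu_\rho}

\begin{document}

\title{A short proof of the regularity of the Yaglom limit
for simple exclusion in dimension $d\ge5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Start the symmetric simple exclusion process on $\ZZ^d$, $d\ge5$, from a
Bernoulli measure $\nur$, and condition the origin to stay empty until time
$t$. Asselah and Ferrari proved that the density of the conditioned law
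converges in $L^2(\nur)$ to a limit with finite moments of all orders. We give
a short proof, by showing that the Fourier--Walsh coefficients of this density
are bounded by products of random walk hitting probabilities. The bound comes
from the Cauchy--Schwarz inequality on a single bond.
\end{abstract}

{\em Keywords and phrases}: exclusion process, Yaglom limit,
quasi-stationary measures, Fourier--Walsh expansion.

{\em AMS subject classification numbers}: 60K35, 82C22, 60J25.

{\em Running head}: Regularity of the Yaglom limit

\section{Introduction}

Let $\{\eta_t\}$ be the process on $\Omega=\{0,1\}^{\ZZ^d}$ in which each
nearest-neighbor bond swaps the values at its two ends at rate one. This is the
symmetric simple exclusion process. We start it from the Bernoulli measure
$\nur$ of density $\rho\in\,]0,1[$, which is reversible, and we set
$\tau=\inf\{t\ge0:\eta_t(0)=1\}$. The question is whether the law of $\eta_t$
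given $\{\tau>t\}$ has a limit, called the Yaglom limit, and how this limit
compares with $\nur$.

Asselah and Ferrari \cite{af}, building on \cite{ad}, answered it for $d\ge5$.
If $f_t$ is the density of the conditioned law with respect to $\nur$, then
\begin{equation}\label{intro}
\lim_{t\to\infty}\int(f_t-f)^2d\nur=0
\quad\text{for some}\quad f\in\bigcap_{k\ge1}L^k(\nur).
\end{equation}
Our purpose is to give an elementary proof of this theorem.

We know of two earlier proofs. Both go through the pointwise estimate
\begin{equation}\label{pointwise}
P^{\eta}(\tau>t)\le(1+Ch_i)\,P^{\eta^i}(\tau>t),
\end{equation}
where $\eta^i$ is $\eta$ with an extra particle at $i\ne0$, and $h_i$ is the
probability that a random walk from $i$ ever visits $0$. In \cite{af},
\eqref{pointwise} is derived from two dualities, a Feynman--Kac formula and a
multi-time extension of Andjel's inequality \cite{an}. Asselah and Dai Pra
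\cite{ad2} found a much shorter derivation: they transform a finite-volume
dynamics by a product function, and check that the new dynamics is monotone and
that its Feynman--Kac potential is increasing. Both arguments need a numerical
bound on the return probability of the walk. One then uses the FKG inequality to
compare the conditioned law with an inhomogeneous product measure, and
estimates the density of the latter. For related results on asymmetric systems,
see \cite{ac,af2}.

We bypass \eqref{pointwise} and bound the coefficients of $f_t$ in an orthogonal
basis, so that the $L^2$ estimate is just Parseval's identity. No change of
dynamics, monotone coupling or comparison measure is needed, and no correlation
inequality is quoted. The only estimate on the walk that we use is
$\sum_ih_i^2<\infty$.

\section{Notations and Results}

We fix $\rho\in\,]0,1[$ and write $q=1-\rho$. Norms and scalar products refer to
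$\nur$. We use the stirring construction (see \cite[Chapter VIII]{l}). The bonds
carry independent rate one Poisson processes of \emph{marks}. Each site
initially holds a \emph{label}, which keeps forever the initial occupation value
of that site. At each mark, the labels at the two ends of the bond are
exchanged. Every label performs a continuous-time simple random walk, and so
does the label found at a given site at time $t$, when followed backwards.

Let $H_i$ be the hitting time of $0$ for the walk started at $i$, and
$h_i=\PP(H_i<\infty)$; in particular $h_0=1$. If $p_n$ is the $n$-step kernel of
the discrete-time walk, then $h_i\le\sum_np_n(i,0)$ and $p_n(0,0)=O(n^{-d/2})$.
Hence
\begin{equation}\label{green}
\sum_{i\in\ZZ^d}h_i^2\le\sum_{n\ge0}(n+1)\,p_n(0,0)<\infty
\qquad\text{for }d\ge5.
\end{equation}

Let $\HH$ be the space of functions in $L^2(\nur)$ which vanish on
$\{\eta(0)=1\}$. By reversibility,
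$\bar S_t\varphi(\eta)=E^\eta[\varphi(\eta_t);\tau>t]$ is a strongly continuous
semigroup of self-adjoint contractions of $\HH$. We call $\bar L$ its generator
and $\lambda(\rho)$ the bottom of the spectrum of $-\bar L$. Put
\[
u(\eta)=1-\eta(0),\qquad Z(t)=P_{\nur}(\tau>t)=(u,\bar S_tu)>0 .
\]
For an initial law $\nu$, let $T_t(\nu)$ be the law of $\eta_t$ given
$\{\tau>t\}$. We say that $\nu$ is \emph{quasi-stationary} if $T_t(\nu)=\nu$ for
all $t$. If $\nu$ has a density $\varphi\in L^2(\nur)$ with $u\varphi\neq0$,
reversibility gives
\begin{equation}\label{dens}
\frac{dT_t(\nu)}{d\nur}=\frac{\bar S_t(u\varphi)}{\int\bar S_t(u\varphi)\,d\nur}.
\qquad\text{In particular,}\quad
f_t:=\frac{dT_t(\nur)}{d\nur}=\frac{\bar S_tu}{Z(t)}.
\end{equation}
The main theorem is Theorem 2.1 of \cite{af}, which we state with convergence in
every $L^k$.

\begin{theorem}\label{main}
Let $d\ge5$. There is a quasi-stationary measure $\mur\ll\nur$ such that, for
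every integer $k\ge1$, the density $f=d\mur/d\nur$ belongs to $L^k(\nur)$ and
\[
\lim_{t\to\infty}\int|f_t-f|^k\,d\nur=0.
\]
\end{theorem}

\begin{remark}
In \cite{af}, $\mur$ is introduced as a limit point of the Ces\`aro means of
$T_t(\nur)$. This is the same measure, since the theorem gives
$T_t(\nur)\to\mur$ in total variation.
\end{remark}

As in \cite{ad} and \cite[Lemma 2.3]{af}, convergence is reduced to an a priori
bound. We prove this reduction directly from the spectral theorem.

\begin{lemma}\label{spectral}
Suppose that $K:=\sup_t\int f_t^2d\nur<\infty$. Then $f_t$ converges in
$L^2(\nur)$ to a probability density $f$ with
$\bar S_tf=e^{-\lambda(\rho)t}f$, and $e^{-\lambda(\rho)t}/Z(t)$ increases to
$\int f^2d\nur$.
\end{lemma}

For a finite set $A\subset\ZZ^d$ and a finite measure $m$ on $\Omega$, let
\[
\chi_A(\eta)=\prod_{i\in A}\Bigl(1-\frac{\eta(i)}{\rho}\Bigr),\qquad
\hat m(A)=\int\chi_A\,dm,\qquad c_t(A)=\int\chi_Af_t\,d\nur .
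\]
The $\chi_A$ form an orthogonal basis of $L^2(\nur)$, with $\chi_\emptyset=1$ and
$\|\chi_A\|_2^2=(q/\rho)^{|A|}$. The new ingredient is the following inequality,
which holds in every dimension.

\begin{proposition}\label{key}
For $t>0$, $A$ finite and $i\notin A$,
\begin{equation}\label{keyineq}
0\le c_t(A\cup\{i\})\le h_i\,c_t(A).
\end{equation}
Since $c_t(\emptyset)=1$, it follows that $0\le c_t(A)\le\prod_{i\in A}h_i$.
\end{proposition}

To prove it, we break the killed dynamics into two kinds of steps: a random
exchange across one bond, and the removal of the configurations with an occupied
origin. Each step preserves inequalities of the form \eqref{keyineq}.

Several ideas here are borrowed. Working one bond at a time is how Borcea,
Br\"and\'en and Liggett \cite{bbl} show that symmetric exclusion preserves the
strong Rayleigh property. Inequality \eqref{keyineq} is akin to Andjel's
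\cite{an}, and Cauchy--Schwarz plays for us the part of the
arithmetic-geometric mean inequality in \cite{an,ad2}. The basis $\{\chi_A\}$
appears, with another normalization, in the uniqueness proof of \cite{af}.

The proposition gives the a priori bounds, with explicit constants.

\begin{corollary}\label{moments}
Let $d\ge5$. For $t>0$ and every integer $k\ge1$,
\[
\int f_t^2\,d\nur\le\prod_{i\in\ZZ^d}\Bigl(1+\frac\rho q\,h_i^2\Bigr)<\infty,
\qquad
\int f_t^k\,d\nur\le\prod_{i\in\ZZ^d}\Bigl(1+(2/q)^k\,h_i^2\Bigr)<\infty.
\]
\end{corollary}

Together with Lemma~\ref{spectral}, this yields the tail of $\tau$.

\begin{corollary}
For $d\ge5$,
\[
\lim_{t\to\infty}\frac{e^{-\lambda(\rho)t}}{P_{\nur}(\tau>t)}
=\int f^2d\nur\le\prod_{i\in\ZZ^d}\Bigl(1+\frac\rho q\,h_i^2\Bigr).
\]
\end{corollary}

For completeness we also recover the second theorem of \cite{af}. It is not used
in the proof of Theorem~\ref{main}. For (iii), compare
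\cite[Proposition 1.8]{ad2}.

\begin{theorem}\label{second}
Let $d\ge5$.
(i) No quasi-stationary measure other than $\mur$ has a density in $L^2(\nur)$.
(ii) The translate of $\mur$ by $i$ converges weakly to $\nur$ as
$|i|\to\infty$.
(iii) If $\nu$ has a density in $L^2(\nur)$ and $\nu(\eta(0)=0)>0$, then
$dT_t(\nu)/d\nur\to f$ in $L^2(\nur)$.
\end{theorem}

Section~\ref{s:key} proves Proposition~\ref{key}, and Section~\ref{s:apriori}
completes the proof of Theorem~\ref{main}. Section~\ref{s:unique} deals with
Theorem~\ref{second}.

\section{Proof of Proposition~\ref{key}}\label{s:key}

\subsection{Exchange and killing.}

We say that a function $g:\ZZ^d\to[0,1]$ \emph{controls} a finite positive
measure $m$ if
\[
0\le\hat m(A\cup\{i\})\le g(i)\,\hat m(A)
\qquad\text{for all finite $A$ and all $i\notin A$.}
\]
For instance, $g\equiv0$ controls $\nur$.

\begin{lemma}\label{steps}
If $g$ controls $m$, then $g'$ controls $m'$ in each of the following cases.
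\begin{itemize}
\item[(a)] \emph{Exchange.} Let $\pi$ be the transposition of two given sites
$x,y$ with probability $p$, and the identity otherwise. Take
$m'(\cdot)=\EE\,m(\{\eta:\eta\circ\pi\in\cdot\})$ and $g'(i)=\EE\,g(\pi i)$.
\item[(b)] \emph{Killing.} Take $dm'=(1-\eta(0))\,dm$, with $g'(0)=1$ and
$g'(i)=g(i)$ for $i\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $i\notin A$ and consider the random variables
\[
U=g(\pi i),\qquad V=\hat m(\pi A),\qquad W=\hat m\bigl(\pi(A\cup\{i\})\bigr).
\]
They are nonnegative and $W\le UV$. Since $\hat m'(B)=\EE\,\hat m(\pi B)$ for
every $B$, we have to show that $\EE W\le\EE U\,\EE V$. This is clear if $U$ or
$V$ is constant. Otherwise the transposition moves both $i$ and $A$, so one of
$x,y$ is $i$ and the other lies in $A$. But then it fixes $A\cup\{i\}$. Thus $W$
is constant, and by Cauchy--Schwarz
\[
\EE W=\bigl(\EE\sqrt W\bigr)^2\le\bigl(\EE\sqrt{UV}\bigr)^2\le\EE U\,\EE V .
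\]

(b) We have $(1-\eta(0))\chi_{\{0\}}=1-\eta(0)=q+\rho\chi_{\{0\}}$. Therefore,
for every $A$,
\[
\hat m'(A)=q\,\hat m(A\setminus\{0\})+\rho\,\hat m(A\cup\{0\})\ge0 .
\]
Adding a new site $i\ne0$ to $A$ multiplies each of the two terms by at most
$g(i)$. Adding $0$ to $A$ changes neither.
\end{proof}

\subsection{Passage to continuous time.}

Fix $t>0$ and cut $]0,t]$ into $n$ equal intervals. For each interval in turn,
run through the bonds of $[-n,n]^d$ in a fixed order, and exchange the labels
across a bond if it has a mark in that interval. This is a finite sequence of
independent steps of type (a), with $p=1-e^{-t/n}$. We \emph{inspect} the label
at the origin at the start and after each step.

At any stage of this scheme, let $m$ be the law of the current configuration,
restricted to the event that all labels inspected so far carry the value $0$.
Let $g(i)$ be the unconditional probability that the label currently at $i$ has
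been inspected. Before the first inspection, $(m,g)=(\nur,0)$. An exchange step
transforms $(m,g)$ as in (a), and an inspection transforms it as in (b). Hence
the final function $g_n$ controls the final measure $m_n$.

Now fix $i\notin A$. In the true process, consider the labels which visit $0$
during $[0,t]$ or lie in $A\cup\{i\}$ at time $t$. Almost surely they are
finitely many, and up to time $t$ they visit a finite set of sites $F$. For $n$
large, the bonds meeting $F$ lie in $[-n,n]^d$ and their marks fall in distinct
intervals. The scheme then performs the exchanges across these bonds in their
true order. So it inspects exactly the labels which truly visit $0$, and it ends
with the true labels on $A\cup\{i\}$. By bounded convergence, for $B=A$ and
$B=A\cup\{i\}$,
\[
\hat m_n(B)\longrightarrow E_{\nur}[\chi_B(\eta_t);\tau>t]=Z(t)\,c_t(B).
\]
Likewise, $g_n(i)$ tends to the probability that the label at $i$ at time $t$
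has visited $0$, which is $\PP(H_i\le t)\le h_i$. Letting $n\to\infty$ in
$0\le\hat m_n(A\cup\{i\})\le g_n(i)\hat m_n(A)$ gives \eqref{keyineq}. \qed

\section{A Priori Bounds and Convergence}\label{s:apriori}

\subsection{Proof of Corollary~\ref{moments}.}

Both products converge by \eqref{green}. By Parseval's identity and
Proposition~\ref{key},
\[
\int f_t^2\,d\nur=\sum_A(\rho/q)^{|A|}c_t(A)^2
\le\prod_{i}\Bigl(1+\frac\rho q\,h_i^2\Bigr).
\]
For higher moments, put $\xi_i=(\rho/q)\chi_{\{i\}}=(\rho-\eta(i))/q$ and
$M_n=\int\xi_i^n\,d\nur$. Then $M_0=1$, $M_1=0$ and $|M_n|\le q^{-n}$. The
conditional expectation of $f_t$ given the coordinates in a finite box $\Lambda$
is
\[
f_{t,\Lambda}=\sum_{A\subset\Lambda}c_t(A)\prod_{i\in A}\xi_i .
\]
Expand its $k$-th power, and let $n_i$ be the number of indices $j$ with
$i\in A_j$. By Proposition~\ref{key},
\begin{align*}
\int f_{t,\Lambda}^k\,d\nur
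&=\sum_{A_1,\dots,A_k\subset\Lambda}\ \prod_{j=1}^kc_t(A_j)\prod_{i\in\Lambda}M_{n_i}
\le\sum_{A_1,\dots,A_k\subset\Lambda}\ \prod_{i\in\Lambda}h_i^{n_i}|M_{n_i}|\\
&=\prod_{i\in\Lambda}\sum_{n=0}^k\binom kn h_i^n|M_n|
\le\prod_{i\in\Lambda}\Bigl(1+(2/q)^kh_i^2\Bigr).
\end{align*}
As $\Lambda\uparrow\ZZ^d$, $0\le f_{t,\Lambda}\to f_t$ almost surely, and Fatou's
lemma concludes. \qed

\subsection{Proof of Lemma~\ref{spectral}.}

Write $Z(t)=\int e^{-st}d\sigma(s)$, where $\sigma$ is the spectral measure of
$-\bar L$ at $u$. Let $\lambda$ be the minimum of the support of $\sigma$, so
that $Z(t)^{1/t}\to e^{-\lambda}$. By hypothesis,
\[
Z(2t)=\|\bar S_tu\|_2^2\le KZ(t)^2,
\qquad\text{and by iteration}\qquad
KZ(2^nt)\le\bigl(KZ(t)\bigr)^{2^n}.
\]
Taking $2^n$-th roots and letting $n\to\infty$ gives $e^{-\lambda t}\le KZ(t)$.
Since $e^{\lambda t}Z(t)$ decreases to $a:=\sigma(\{\lambda\})$, we get
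$a\ge1/K>0$.

Let $\Pi$ be the orthogonal projection on $\ker(\bar L+\lambda)$. Then
$\|\Pi u\|_2^2=a$ and
\[
\|e^{\lambda t}\bar S_tu-\Pi u\|_2^2
=\int_{]\lambda,\infty[}e^{-2(s-\lambda)t}\,d\sigma(s)\longrightarrow0 .
\]
Hence $f_t\to f:=\Pi u/a$ in $L^2(\nur)$. The limit is a probability density,
$\bar S_tf=e^{-\lambda t}f$, and $\int f^2d\nur=1/a$.

It remains to identify $\lambda$. If $\varphi\in\HH$ and $|\varphi|\le1$, then
$|\bar S_t\varphi|\le\bar S_tu$, so $\|\bar S_t\varphi\|_2\le e^{-\lambda t}$.
Thus the spectral measure at $\varphi$ does not charge $[0,\lambda[$. Such
functions span a dense subspace of $\HH$, so $\lambda=\lambda(\rho)$. \qed

\subsection{Proof of Theorem~\ref{main}.}

By Corollary~\ref{moments} and Lemma~\ref{spectral}, $f_t\to f$ in $L^2(\nur)$,
and $d\mur=f\,d\nur$ is quasi-stationary by \eqref{dens}. By Fatou's lemma along
an almost surely convergent subsequence, $f$ obeys the bounds of
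Corollary~\ref{moments}. Finally, for $k\ge2$,
\[
\int|f_t-f|^k\,d\nur\le\|f_t-f\|_2\,\|f_t-f\|_{2k-2}^{k-1}\longrightarrow0 .
\]
This completes the proof. \qed

\begin{remark}
The same proof works for bounded symmetric rates on any graph of bounded degree,
provided $\sum_ih_i^2<\infty$. It does not give \eqref{pointwise}, which is in
fact false in this generality. To see this, give rate $\beta>2d-1$ to the bonds
at the origin of $\ZZ^d$, $d\ge5$. Then $h$ is still square summable, since the
walk is unchanged until it reaches a neighbor of $0$. Let $i$ be such a
neighbor, and let $\eta$ be empty only at $0$ and $i$. Then
$P^{\eta^i}(\tau>t)=e^{-2d\beta t}$. Forbidding marks on the bonds which leave
$\{0,i\}$ gives $P^\eta(\tau>t)\ge e^{-(2d-1)(\beta+1)t}$. So the ratio of the
two probabilities is at least $e^{(\beta-2d+1)t}$, which is unbounded.
\end{remark}

\section{Proof of Theorem~\ref{second}}\label{s:unique}

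We write $\lambda=\lambda(\rho)$.

\subsection{Positivity.}

We claim that a nonzero $v\ge0$ in $\ker(\bar L+\lambda)$ is almost surely
positive on $\{\eta(0)=0\}$. The argument is that of \cite[Section 5.1]{af}.
Identify $\{\eta(0)=0\}$ with the set of configurations on the connected graph
$\ZZ^d\setminus\{0\}$. Let $S_t^*$ be the exclusion semigroup on this graph, and
$\nur^*$ the Bernoulli measure. Forbidding marks on the bonds at the origin
gives
\[
e^{-\lambda t}v=\bar S_tv\ge e^{-2dt}S_t^*v .
\]
So $B=\{v=0\}$ satisfies $S_t^*1_B\ge1_B$, and equality holds because the two
sides have the same integral. If $0<\nur^*(B)<1$, then by reversibility
$\nur^*(\cdot\,|B)$ and $\nur^*(\cdot\,|B^c)$ are both invariant. This is
impossible, because for an irreducible symmetric exclusion process the
homogeneous Bernoulli measures are extremal invariant measures
\cite[Theorem VIII.1.44]{l}. As $v\ne0$, we get $\nur^*(B)=0$.

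\subsection{Uniqueness and basin of attraction.}

Let $v\in\ker(\bar L+\lambda)$ have mean zero. Then
$\bar S_tv^\pm\ge e^{-\lambda t}v^\pm$, and equality holds since $\bar S_t$ has
norm $e^{-\lambda t}$. The functions $v^+$ and $v^-$ have disjoint supports, so
by positivity one of them vanishes. They have the same mean, so $v=0$. Thus $f$
spans $\ker(\bar L+\lambda)$.

Let $\nu$ be as in (iii), with density $\varphi$. By the spectral theorem,
\[
e^{\lambda t}\bar S_t(u\varphi)\longrightarrow\frac{(\varphi,f)}{(f,f)}\,f
\qquad\text{in }L^2(\nur),
\]
and $(\varphi,f)>0$ by positivity. With \eqref{dens}, this gives (iii). Applying
(iii) to a quasi-stationary $\nu$ gives (i).

\subsection{Density at infinity.}

Let $t\to\infty$ in Proposition~\ref{key}. For $A\ne\emptyset$ we obtain
\[
0\le\hat\mu_\rho(A+i)\le\prod_{j\in A}h_{j+i}\longrightarrow0=\hat\nu_\rho(A)
\qquad\text{as }|i|\to\infty .
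\]
Every local function is a finite linear combination of the $\chi_A$, and (ii)
follows. \qed

\end{document}
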